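\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}[lemma]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\slp}{\mathfrak{S}}
\newcommand{\BC}{\mathcal{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\SG}{\texttt{StandardGenerators}}
\newcommand{\FP}{\texttt{FindPerspectivity}}
\newcommand{\FT}{\texttt{FindTransvections}}
\newcommand{\BS}{\texttt{BasicStep}}
\newcommand{\AS}{\texttt{Assemble}}
\newcommand{\fail}{\texttt{fail}}
\newcommand{\IO}[2]{\leavevmode\\ \textbf{Input:} #1\\ \textbf{Output:} #2}

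\title{Constructive Recognition of Special Linear Groups\\ from a Single Perspectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the constructive recognition theorem of Horn,
Niemeyer, Praeger and Rademacher: a one-sided Monte Carlo algorithm writes
standard generators of $\SL(d,q)$ as words in any given generating matrices.
Our algorithm powers one random element to a perspectivity, obtains all
transvections with its centre from commutators, and finishes by linear
algebra. It has no recursion and calls no other recognition algorithm. The
error probability is bounded by two direct counts. Given a discrete logarithm
oracle for $\F_q$, the running time is polynomial in $d$ and $\log q$.
\end{abstract}

\section{Introduction}

Much of the algorithmic theory of finite matrix groups grew out of a question
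of Neub\"user: can one tell efficiently whether some given matrices generate a
group containing $\SL(d,q)$? Neumann and Praeger \cite{NP} showed that one can.
To compute in the group one needs more than its name, however. One needs words
in the given matrices for a fixed set of \emph{standard generators}, in terms of
which any other element can be written by Gaussian elimination. Finding such
words is the \emph{constructive recognition problem}.

The first solution for $\SL(d,q)$ is due to Celler and Leedham-Green \cite{CL},
who obtain a transvection as a power of a random element. Their algorithm, like
the black box algorithm of Kantor and Seress \cite{KS}, is polynomial in $q$
rather than in $\log q$. Conder and Leedham-Green \cite{CoL} overcame this
obstacle with discrete logarithms; see also \cite{CLO}. Later algorithms
\cite{Br,LO,DLLO} reduce the problem to subgroups of small degree, and
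ultimately to $\SL(2,q)$.

Horn, Niemeyer, Praeger and Rademacher \cite{HNPR} (see also \cite{Rad})
developed ideas of Seress and Neunh\"offer into an algorithm that is very fast
in practice. It descends to $\SL(4,q)$ through subgroups generated by pairs of
stingray elements and hands that group to earlier algorithms. It then climbs
back by repeating a procedure of seven phases which nearly doubles the degree.
The number of random selections needed for a given error probability is left in
\cite{HNPR} to later work. One ingredient, the probability that two stingray
elements generate a classical group, was recently bounded by Glasby, Niemeyer
and Praeger \cite{GNP} using the classification of finite simple groups.

We prove the main theorem of \cite{HNPR} without any of this machinery, and add
a bound on the running time.

\begin{theorem}\label{main}
Let $d\ge2$, let $G=\langle X\rangle=\SL(d,q)$ and let $\epsilon\in(0,1)$. On
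input $X$ and $\epsilon$, Algorithm~\ref{alg:SG} \textup{(\SG)} returns either
\textup{\fail}, or a base change matrix $\BC$ and an MSLP $\slp$ whose
evaluation in $X^\BC$ gives the standard generators of $G^\BC$. It returns
\textup{\fail} with probability at most $\epsilon$. If random selections and
discrete logarithms in $\F_q$ count as single steps, its running time is
polynomial in $|X|$, $d$, $\log q$ and $\log(1/\epsilon)$.
\end{theorem}

The input, the output and the guarantee are those of \cite[Theorem~1.1]{HNPR}.
The simplification comes from giving \SG\ different subroutines. We do not
analyse the stingray subroutines of \cite{HNPR}, nor do we address the
complexity conjectured there for them.

The descent in \cite{HNPR} stops at degree $4$ because $\SL(d,q)$ has no
non-trivial stingray element with a one-dimensional body. Our starting point is
that it does contain \emph{scalar multiples} of such elements, that these are
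easy to find, and that scalars cancel in commutators. The only exception is when
$q-1$ divides $d$, and then $q$ is small enough to search for a transvection
directly. Homologies and transvections are both \emph{perspectivities}, and one
calculation treats both.

Several ingredients are borrowed. Powering an element with a Jordan block of
size two to a transvection is from \cite{CL}, and counting elements with a large
irreducible block through their centralisers is as in \cite{NP}. Using a
discrete logarithm to give two elements a common eigenvector, so that their
commutator is a transvection, is the idea behind the treatment of $\SL(2,q)$ in
\cite{CoL,CLO}. Groups of transvections with a common centre are used in
\cite{CL,KS,HNPR}. Our contribution is to apply the discrete logarithm idea to a
perspectivity directly in degree $d$, and to bound the resulting distribution
(Lemma~\ref{lem:spread}). As a result we never have to identify a subgroup
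generated by random elements.

\section{Preliminaries}

We fix the following notation.
\begin{itemize}[itemsep=0pt]
\item $q=p^f$ with $p$ prime, and $(\omega_1,\dots,\omega_f)$ is an
  $\F_p$-basis of $\F_q$.
\item $G=\langle X\rangle=\SL(d,q)$ and $\delta=\gcd(d,q-1)$. As in
  \cite{HNPR} we assume $d\ge4$; the degrees $2$ and $3$ are covered in
  Remark~\ref{rem:small}.
\item $G$ acts on the right on the row space $V=\F_q^d$, and $g^b=b^{-1}gb$.
\item $u,v,w$ denote rows and $\eta,\theta,\rho,\chi,\psi$ denote columns. Thus
  $v\eta$ is a scalar and $\eta v$ is a $d\times d$ matrix. We put
  $v^\perp=\{\theta\mid v\theta=0\}$.
\item For $i\ne j$, the matrix $E_{i,j}(\lambda)$ is the identity $I$ with
  $\lambda$ inserted in position $(i,j)$.
\end{itemize}

\begin{definition}[\cite{HNPR}]\label{def:std}
The \emph{standard generators} of $\SL(d,q)$ are $E_{1,2}(\omega_i)$ and
$E_{2,1}(\omega_i)$ for $1\le i\le f$, together with $z_1$ and $z_2$. Here $z_s$
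fixes the first $s-1$ standard basis vectors, maps the $s$-th to $(-1)^{d-s}$
times the $d$-th, and maps the $j$-th to the $(j-1)$-th for $j>s$.
\end{definition}

\begin{remark}\label{rem:oracles}
We use the same two tools as \cite{HNPR}. The first supplies independent, nearly
uniform \emph{random elements} of $G$, together with words for them in $X$; see
\cite{Babai}. All we need is that each element of $G$ is selected with
probability at least $1/(2|G|)$. The second computes \emph{discrete logarithms}
to a fixed primitive element of $\F_q$. It matters only for the running time,
since it can be replaced by exhaustive search.
\end{remark}

\section{MSLP}

A \emph{straight-line program with memory} (MSLP) acts on a list of slots which
initially hold elements of $X$. Each instruction copies a slot, multiplies two
slots, inverts a slot, or displays some slots. We simply give every intermediate
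result a slot of its own.

Call $g\in G$ \emph{known} if we have an MSLP that evaluates in $X$ to $g$. The
same MSLP then evaluates in $X^\BC$ to $g^\BC$, for every $\BC\in\GL(d,q)$.
Random elements are known, and so are products, inverses and powers of known
elements; a $k$-th power takes $O(\log k)$ instructions. Our algorithms record
these instructions as they go, without further mention.

\section{Outline of the algorithm}

For $0\ne v\in V$ let
\[ Q(v)=\{I+\theta v\mid\theta\in v^\perp\}\le G \]
be the group of transvections with centre $\langle v\rangle$. The algorithm has
three parts. \FP\ finds a known perspectivity, with centre $\langle v\rangle$
say. \FT\ makes every element of $Q(v)$ known. The deterministic procedure \AS\
then produces the standard generators.

\begin{algorithm}[\SG]\label{alg:SG}
\IO{$X$ and $\epsilon\in(0,1)$.}{\fail, or $(\slp,\BC)$ as in
Theorem~\ref{main}.}
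\begin{enumerate}[itemsep=0pt]
\item Put $N_1=\lceil 8\delta d^2\log_2(q)\ln(2/\epsilon)\rceil$ and
  $N_2=\lceil 256\,\delta\ln(2q^{d-1}/\epsilon)\rceil$.
\item $h=\zeta(I+\eta v)\gets\FP(N_1)$.
\item $B\gets\FT(h,N_2)$.
\item Return $\AS(v,B)$.
\end{enumerate}
If line 2 or line 3 returns \fail, then so does \SG.
\end{algorithm}

\section{Perspectivities}\label{sec:persp}

\begin{definition}
A \emph{perspectivity} is an element $h=\zeta(I+\eta v)$ of $G$, given with this
factorisation, where $\zeta\in\F_q^\times$ and $\eta,v\ne0$. Its \emph{centre} is
$\langle v\rangle$, its \emph{axis} is $\{w\in V\mid w\eta=0\}$, and its
\emph{ratio} is $\alpha=1+v\eta=\det(I+\eta v)\neq0$. Its \emph{period} $n$ is
$p$ if $\alpha=1$, and is the multiplicative order of $\alpha$ otherwise.
\end{definition}

Up to the scalar $\zeta$, such an element is a transvection if $\alpha=1$ and a
homology otherwise. Fix a perspectivity $h$ as above, and put
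$c_k=1+\alpha+\dots+\alpha^{k-1}$, with $c_0=0$. Multiplying out gives
\begin{align}
(I+\eta v)^g&=I+(g^{-1}\eta)(vg) &&\text{for } g\in\GL(d,q),\label{eq:conj}\\
(I+\eta v)^k&=I+c_k\,\eta v &&\text{for } k\ge0,\label{eq:power}\\
(I+\eta v)(I+\theta v)&=I+(\eta+\theta)v &&\text{for } \theta\in v^\perp.
\label{eq:add}
\end{align}
Identity \eqref{eq:add} holds for every column $\eta$. So
$\theta\mapsto I+\theta v$ is an isomorphism from the additive group $v^\perp$,
an $\F_p$-space of dimension $f(d-1)$, onto $Q(v)$.

\begin{remark}\label{rem:solve}
If $\alpha=1$ then $c_k=k$. If $\alpha\ne1$ then $c_k=c$ is equivalent to
$\alpha^k=1+(\alpha-1)c$. Hence $c_0,\dots,c_{n-1}$ are distinct. Moreover, with
at most two discrete logarithms we can decide whether a given $c\in\F_q$ is
among them, and if so find its index.
\end{remark}

\begin{lemma}\label{lem:comm}
Let $y=\zeta(I+\psi w)$ be a perspectivity with $v\psi=0$. Then
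$h^{-1}yhy^{-1}=I+\theta v$, where $\theta=(w\eta)\psi\in v^\perp$.
\end{lemma}

\begin{proof}
We have $v(I+\psi w)=v$ and $(I+\psi w)\eta=\eta+\theta$. Now \eqref{eq:conj}
with $g=(I+\psi w)^{-1}$, followed by \eqref{eq:add}, gives
$yhy^{-1}=\zeta(I+(\eta+\theta)v)=h(I+\theta v)$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $\Omega=\{(\psi,w)\mid \psi\ne0,\ w\ne0,\ w\psi=\alpha-1\}$. For a random
element $g\in G$, the pair $(g^{-1}\eta,vg)$ takes each value in $\Omega$ with
probability at least $\frac12q^{1-2d}$.
\end{lemma}

\begin{proof}
The group $G$ acts on $\Omega$ by $(\psi,w)\mapsto(g^{-1}\psi,wg)$, and
$|\Omega|<q^d\cdot q^{d-1}$. So it suffices to show that the action is
transitive. Given $(\psi,w)\in\Omega$, choose a basis $w_1=w,w_2,\dots,w_d$ of
$V$ with $w_j\psi=0$ for all $j\ge2$, except that $w_2\psi=1$ if $\alpha=1$. The
matrix taking such a basis for one pair to such a basis for another takes the
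first pair to the second. Rescaling $w_d$ makes its determinant $1$.
\end{proof}

\section{\FP\ algorithm}

Put $a=2$ if $q-1$ divides $d$, and $a=1$ otherwise. Let $e=d-a$, so that
$e\ge2$, and let $m=(q^e-1)/(q-1)$.

\begin{definition}
An element of $G$ is a \emph{candidate} if its minimal polynomial is
$(t-\lambda)^aP(t)$, where $\lambda$ is a primitive element of $\F_q$ and
$P\ne t-\lambda$ is monic and irreducible of degree $e$.
\end{definition}

\begin{lemma}\label{lem:power}
If $g$ is a candidate, then $\lambda^ag^m-I$ has rank $1$, and
$g^m=\lambda^{-a}(I+\eta v)$ is a perspectivity of period $n\ge(q-1)/\delta$.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus V_2$ with $V_1=\ker(g-\lambda I)^a$ and $V_2=\ker P(g)$, of
dimensions $a$ and $e$. On $V_2\cong\F_{q^e}$ the element $g$ acts as
multiplication by a root $\gamma$ of $P$, with determinant the norm $\gamma^m$.
Since $\det g=1$ we have $\gamma^m=\lambda^{-a}$. So $\lambda^ag^m$ is the
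identity on $V_2$.

On $V_1$ we have $g=\lambda(I+J)$, where $J^2=0$ and $J$ has rank $a-1$. As
$m\equiv e\pmod{q-1}$ and $m\equiv1\pmod p$, the element $\lambda^ag^m$ acts on
$V_1$ as $\lambda^d(I+J)$. If $a=1$, then $J=0$ and $\lambda^d\ne1$, and we get a
perspectivity of ratio $\lambda^d$ and period $(q-1)/\delta$. If $a=2$, then
$\lambda^d=1$, and we get one of ratio $1$ and period $p>1=(q-1)/\delta$.
\end{proof}

\begin{lemma}\label{lem:proportion}
Let $M=q^e-1$ and let $\varphi$ be Euler's function. The proportion of
candidates in $G$ is at least
\[ \frac{1}{4\delta d}\cdot\frac{\varphi(M)}{M}\ \ge\
   \frac{1}{4\delta d^2\log_2q}. \]
\end{lemma}

\begin{proof}
Let $\beta$ be one of the $\varphi(M)$ primitive elements of $\F_{q^e}$. Then
$\lambda=\beta^{-m}$ is primitive in $\F_q$. The order of $\beta^a$ is at least
$M/2>q^{e/2}-1$, so $\beta^a$ lies in no proper subfield, and its minimal
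polynomial $P$ over $\F_q$ has degree $e$. The companion matrix of
$F=(t-\lambda)^aP$ has determinant $\lambda^a\beta^{am}=1$, so all its conjugates
in $\GL(d,q)$ are candidates. Its centraliser in $\GL(d,q)$ is the unit group of
$\F_q[t]/(F)$, of order $(q-1)q^{a-1}M$. It therefore has $|G|/(q^{a-1}M)$
conjugates.

Each $F$ arises from at most $ae$ elements $\beta$, so the proportion of
candidates is at least $\varphi(M)/(aeq^{a-1}M)$. If $a=2$ then
$q=\delta+1\le2\delta$, so $aeq^{a-1}\le4\delta d$ in both cases. Finally,
suppose $M$ has $r$ prime divisors. The $i$-th smallest is at least $i+1$, so
$\varphi(M)/M\ge\prod_{i=1}^r i/(i+1)=1/(r+1)$, and
$r+1\le1+\log_2M\le d\log_2q$.
\end{proof}

\begin{algorithm}[\FP]
\IO{A bound $N_1$.}{\fail, or a known perspectivity.}
\begin{enumerate}[itemsep=0pt]
\item Repeat $N_1$ times: select a random $g\in G$, and if it is a candidate,
  return $h=g^m$ with its factorisation $\lambda^{-a}(I+\eta v)$.
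\item Return \fail.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:FP}
\textup{\FP} fails with probability at most
$\exp(-N_1/(8\delta d^2\log_2q))$. Otherwise its output is a known perspectivity
of period at least $(q-1)/\delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:proportion} and Remark~\ref{rem:oracles}, each selection is a
candidate with probability at least $1/(8\delta d^2\log_2q)$. The second claim
is Lemma~\ref{lem:power}.
\end{proof}

\section{\FT\ algorithm}

In this section $h=\zeta(I+\eta v)$ is a known perspectivity of ratio $\alpha$
and period $n\ge(q-1)/\delta$.

\subsection*{The basic step}

To use Lemma~\ref{lem:comm} we need a conjugate of $h$ whose axis contains $v$.
A random conjugate $y$ has this property with probability only about $1/q$.
However, the powers of another conjugate $x$ will usually move
$\langle v\rangle$ through $n$ of the $q+1$ points of a projective line. The axis
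of $y$ meets that line, so it has a fair chance of containing one of these
points, and a discrete logarithm tells us which.

\begin{algorithm}[\BS]
\IO{$h$.}{A vector $\theta\in v^\perp$ such that $I+\theta v$ is known.}
\begin{enumerate}[itemsep=0pt]
\item Select random $g_1,g_2\in G$. Put $(\chi,u)=(g_1^{-1}\eta,vg_1)$ and
  $(\psi,w)=(g_2^{-1}\eta,vg_2)$.
\item If $(v\chi)(u\psi)=0$, return $0$.
\item Use Remark~\ref{rem:solve} to find the unique $k\in\{0,\dots,n-1\}$ with
  $v\psi+c_k(v\chi)(u\psi)=0$. If there is none, return $0$.
\item Put $b=(I+\chi u)^k$, $\psi'=b\psi$ and $w'=wb^{-1}$. Return
  $\theta=(w'\eta)\psi'$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The output $\theta$ of \textup{\BS} lies in $v^\perp$, and $I+\theta v$ is known.
\end{lemma}

\begin{proof}
We may assume that line 4 is reached. By \eqref{eq:conj}, the known elements
$x=h^{g_1}$ and $y=h^{g_2}$ are $\zeta(I+\chi u)$ and $\zeta(I+\psi w)$, and
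$y'=x^kyx^{-k}=\zeta(I+\psi'w')$. By \eqref{eq:power} we have $b=I+c_k\chi u$, so
\begin{equation}\label{eq:hit}
v\psi'=vb\psi=v\psi+c_k(v\chi)(u\psi),
\end{equation}
which is $0$ by line 3. Lemma~\ref{lem:comm} now gives
$I+\theta v=h^{-1}y'h(y')^{-1}$.
\end{proof}

The next lemma shows that the output is well spread over the $q^{d-1}$ vectors
of $v^\perp$.

\begin{lemma}\label{lem:spread}
Every $\theta\in v^\perp\setminus\F_q\eta$ is returned by \textup{\BS} with
probability at least $q^{1-d}/(64\delta)$.
\end{lemma}

\begin{proof}
We count outcomes $((\chi,u),(\psi,w))\in\Omega\times\Omega$ of line 1 that lead
to $\theta$ by running the algorithm backwards. Choose in turn
\begin{center}
\begin{tabular}{ll}
$u$ with $u\theta\ne0$, & in $(q-1)q^{d-1}$ ways;\\
$\chi$ with $u\chi=\alpha-1$ and $v\chi\ne0$, & in $(q-1)q^{d-2}$ ways;\\
$k\in\{0,\dots,n-1\}$, & in $n$ ways;\\
$\mu\in\F_q^\times$, and put $\psi'=\mu^{-1}\theta$, & in $q-1$ ways;\\
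$w'$ with $w'\psi'=\alpha-1$ and $w'\eta=\mu$, & in $q^{d-2}$ ways.
\end{tabular}
\end{center}
The second count uses that $u$ and $v$ are linearly independent, which holds as
$u\theta\ne0=v\theta$. The last uses that $\theta$ and $\eta$ are linearly
independent. Both $(\chi,u)$ and $(\psi',w')$ lie in $\Omega$. With
$b=(I+\chi u)^k$, so does $(\psi,w)=(b^{-1}\psi',w'b)$.

Suppose line 1 produces these $(\chi,u)$ and $(\psi,w)$. Since $ub=\alpha^ku$,
we have $u\psi=\alpha^{-k}\mu^{-1}u\theta\ne0$, so the algorithm passes line 2.
Since $v\psi'=0$, equation \eqref{eq:hit} shows that line 3 finds our $k$.
Line 4 then recovers $\psi'$ and $w'$, and returns $\mu\psi'=\theta$. In
particular the outcome determines all five choices, so we have
$n(q-1)^3q^{3d-5}$ distinct outcomes. By Lemma~\ref{lem:pairs} each has
probability at least $\frac14q^{2-4d}$. As $n\ge(q-1)/\delta$, their total
probability is at least
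\[ \frac{(q-1)^4q^{-d-3}}{4\delta}
  =\frac{(1-1/q)^4\,q^{1-d}}{4\delta}\ge\frac{q^{1-d}}{64\delta}.\qedhere \]
\end{proof}

\subsection*{Combining basic steps}

\begin{algorithm}[\FT]
\IO{$h$ and a bound $N_2$.}{\fail, or an $\F_p$-basis $B$ of $v^\perp$ such that
$I+\theta v$ is known for all $\theta\in B$.}
\begin{enumerate}[itemsep=0pt]
\item Put $B=\emptyset$.
\item Repeat $N_2$ times: let $\theta\gets\BS(h)$; add $\theta$ to $B$ if it
  lies outside the $\F_p$-span of $B$; if now $|B|=f(d-1)$, return $B$.
\item Return \fail.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:FT}
\textup{\FT} fails with probability at most $q^{d-1}\exp(-N_2/(256\delta))$.
Otherwise its output is as specified.
\end{theorem}

\begin{proof}
The second claim follows from Lemma~\ref{lem:correct}. For the first, let $U$ be
an $\F_p$-hyperplane of $v^\perp$, so that $|U|\le q^{d-1}/2$. The space
$v^\perp\cap\F_q\eta$ is zero if $\alpha\ne1$, and has $q\le q^{d-1}/4$ elements
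if $\alpha=1$. So at least $q^{d-1}/4$ vectors of $v^\perp$ lie outside
$U\cup\F_q\eta$. By Lemma~\ref{lem:spread}, each call to \BS\ returns a vector
outside $U$ with probability at least $1/(256\delta)$. The algorithm fails only
if all $N_2$ outputs lie in a common hyperplane $U$, and there are fewer than
$q^{d-1}$ hyperplanes.
\end{proof}

\section{\AS\ algorithm}

If $B$ is the output of \FT, then every element of $Q(v)$ is known. Indeed, we
can write any $\theta\in v^\perp$ as $\sum_{\theta'\in B}k_{\theta'}\theta'$ with
integers $0\le k_{\theta'}<p$, and then \eqref{eq:add} gives
\begin{equation}\label{eq:Q}
I+\theta v=\prod_{\theta'\in B}(I+\theta'v)^{k_{\theta'}}.
\end{equation}

\begin{algorithm}[\AS]
\IO{$v$ and $B$ as above.}{$(\slp,\BC)$ as in Theorem~\ref{main}.}
\begin{enumerate}[itemsep=0pt]
\item Start a list with $g_1=I$. While some $vg_jx$ with $x\in X$ lies outside
  the span of $vg_1,vg_2,\dots$, append $g_jx$ to the list.
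\item Let $\BC$ be the inverse of the matrix with rows $vg_1,\dots,vg_d$, and
  let $\rho_1,\dots,\rho_d$ be the columns of $\BC$.
\item For $i\ne j$ and $\lambda\in\F_q$ write
  $T_{i,j}(\lambda)=(I+\lambda g_j\rho_iv)^{g_j}$. For $j<d$ write
  $\tau_j=T_{j,j+1}(-1)\,T_{j+1,j}(1)\,T_{j,j+1}(-1)$.
\item Use \eqref{eq:Q} to obtain an MSLP $\slp$ for $T_{1,2}(\omega_i)$ and
  $T_{2,1}(\omega_i)$, where $1\le i\le f$, and for $\tau_1\cdots\tau_{d-1}$ and
  $\tau_2\cdots\tau_{d-1}$. Return $(\slp,\BC)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:AS}
The MSLP returned by \textup{\AS} evaluates in $X^\BC$ to the standard
generators.
\end{theorem}

\begin{proof}
When line 1 stops, the vectors $vg_j$ are linearly independent and their span is
invariant under $X$. As $G$ is irreducible, they form a basis of $V$. For
$i\ne j$ we have $vg_j\rho_i=0$, so $I+\lambda g_j\rho_iv\in Q(v)$ and
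$T_{i,j}(\lambda)$ is known. By \eqref{eq:conj},
\[ T_{i,j}(\lambda)^\BC=I+\lambda(\BC^{-1}\rho_i)(vg_j\BC)=E_{i,j}(\lambda). \]
Hence $\tau_j^\BC$ acts as
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the coordinates
$j,j+1$ and trivially on the others. Following the basis vectors through the
product gives $(\tau_s\cdots\tau_{d-1})^\BC=z_s$ for $s=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorems~\ref{thm:FP} and~\ref{thm:FT} and the choice of $N_1$ and $N_2$,
each of the two randomised parts fails with probability at most $\epsilon/2$. If
neither fails, the output is correct by Theorem~\ref{thm:AS}, whichever random
elements were selected.

Since $\delta\le d$, both $N_1$ and $N_2$ are polynomial in $d$, $\log q$ and
$\log(1/\epsilon)$. To test for a candidate we compute the minimal polynomial
$F$, read off $\lambda$ from $\gcd(F,t^q-t)$, check by a discrete logarithm that
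$\lambda$ is primitive, and test $P$ for irreducibility. These are standard
polynomial-time computations \cite{GG}. Everything else consists of matrix
arithmetic, repeated squaring, Remark~\ref{rem:solve}, and linear algebra over
$\F_q$ or $\F_p$ in dimension at most $fd$.
\end{proof}

\begin{remark}\label{rem:small}
Let $d\in\{2,3\}$. If $q-1$ divides $d$, then $G$ is $\SL(2,2)$, $\SL(2,3)$,
$\SL(3,2)$ or $\SL(3,4)$, and we let \SG\ enumerate it. Otherwise $a=1$ and
$\alpha\ne1$, and the proofs of Lemma~\ref{lem:pairs} and Theorem~\ref{thm:FT}
apply as they stand. The only other use of $d\ge4$ was to ensure $e\ge2$, which
still holds for $d=3$.

For $d=2$ we have $e=1$ and $q\ge4$. In Lemma~\ref{lem:proportion} we then have
$\lambda=\beta^{-1}\ne\beta$, so $P\ne t-\lambda$. Each $F$ arises from two
elements $\beta$, and the bound is unchanged because $2\le4\delta d$. To find
$\lambda$ we solve a quadratic equation. For odd $q$ this takes a discrete
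logarithm of the discriminant, and for even $q$ it is an $\F_2$-linear problem.
So Theorem~\ref{main} holds for all $d\ge2$.
\end{remark}

\section{Cost of the algorithm}

The algorithm makes at most $N_1+2N_2$ random selections, and on average far
fewer, since both loops stop on success. We have
$M/\varphi(M)=O(\log\log M)$ by \cite[Theorem~328]{HW}. So
Lemma~\ref{lem:proportion} shows that \FP\ needs $O(\delta d\log\log q^d)$
selections on average. By the proof of Theorem~\ref{thm:FT}, each call to \BS\
enlarges $B$ with probability at least $1/(256\delta)$, so at most
$256\,\delta fd$ calls are needed on average. The expected numbers of random
selections and of discrete logarithms are therefore $O(\delta d\log(dq))$.

The MSLP uses $2f(d-1)+1$ of the random elements. Beyond the programs for these,
it needs $O(d\log q)$ instructions for $h$, then $O(\log q)$ for each member of
$B$, and $O(d\log q)$ for each of the $O(d+f)$ applications of \eqref{eq:Q}.
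This makes $O(d(d+f)\log q)$ instructions in all.

We have not implemented the algorithm. It uses more random elements than are
conjectured to suffice in \cite{HNPR}, and for large $d$ we expect the stingray
algorithm to remain faster in practice.

\end{document}
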